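\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}

\newcommand{\dfn}[1]{{\bf #1}}

\title[One projection]{The quantum cross and asymptotically sharp bounds for annuli via one projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The quantum annulus of type $r$ consists of the invertible operators $T$ with $\|T\|,\|T^{-1}\|<r.$
Pascoe showed, by dilating $T,$ that its spectral constant is at most $2+O(1/r^2),$ and that the limiting object, the quantum cross, has spectral constant $2.$
We give a short proof of both facts which works with $T$ itself and applies unchanged to operator-valued functions.

The idea is to divide the constant term of a Laurent series between its two halves using a spectral projection.
The resulting errors have size $O(1/r),$ but they are orthogonal to the main terms, so they cost only $O(1/r^2).$
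\end{abstract}
\maketitle

\section{Introduction}
Fix $r>1.$ The \dfn{annulus} is
$\mathbb{A}_r=\{z\in\mathbb{C} : 1/r<|z|<r\},$
and the \dfn{quantum annulus} $Q\mathbb{A}_r$ is the class of invertible Hilbert space operators $T$ with $\|T\|,\|T^{-1}\|<r.$
We write $\|f\|_X$ for the supremum norm of $f$ on a set $X.$
The \dfn{spectral constant} $K(r)$ is the least number such that
$$\|f(T)\|\leq K(r)\|f\|_{\mathbb{A}_r}$$
for all $T\in Q\mathbb{A}_r$ and all bounded analytic $f:\mathbb{A}_r\to\mathbb{C}.$

Shields \cite{shields} proved that $K(r)$ is finite by cutting the Laurent series of $f$ in two and applying von Neumann's inequality to each half.
His bound tends to $3$ for large $r,$ because removing the constant term from one half can double its norm.
Crouzeix and Greenbaum \cite{cg} obtained $K(r)\leq 1+\sqrt2,$ and Tsikalas \cite{tsikalas} obtained $K(r)\geq 2.$
Pascoe \cite{pascoe} then proved that
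\begin{equation}\label{main}
K(r)\leq 2+O\left(\frac1{r^2}\right)\textrm{ as } r\to\infty.
\end{equation}
He dilates $T$ to an operator $\hat T$ for which $\hat T+(\hat T^{-1})^*$ is a multiple of a unitary, and uses that unitary to share the constant term between the two halves.
The two further proofs in \cite{ppt} and the matrix-valued version in \cite{tomar} also pass through such a dilation.
For a sharper estimate when $T$ is a matrix, see \cite{crouzeix}.

The methods that settled Crouzeix's conjecture have since given $K(r)=2$ for every $r,$ a stronger statement which we do not reprove.
It is due to Jin \cite{jin} and to Lorist and Schwenninger \cite{ls}; the latter argument combines a positive boundary kernel with a recursion over all powers of $f(T)$ at a norming vector.
Putinar and Tsikalas \cite{pt}, building on \cite{openai}, extended the result to matrix-valued functions by means of an auxiliary reproducing kernel space and an accretive map on the Hilbert--Schmidt class.

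We show that \eqref{main} needs only Shields's argument, one projection and the Pythagorean theorem.
The idea of sharing the constant term through operator weights, placed on opposite sides of the two halves, is Pascoe's.
What we add is that orthogonal weights make the dilation unnecessary.

\subsection{Hyperbolae and the cross}
We use the coordinates of \cite{pascoe}. For $1<r\leq\infty,$ with $1/\infty=0,$ the \dfn{conservative hyperbola} is
$$\mathbb{H}_r=\{(z,w)\in\mathbb{D}^2 : zw=1/r^2\},$$
and $Q\mathbb{H}_r$ is the class of operator pairs with
$$ZW=WZ=1/r^2,\qquad \|Z\|,\|W\|<1.$$
For finite $r,$ the substitution $(Z,W)=(T/r,T^{-1}/r)$ identifies these with the classical and quantum annuli.
For $r=\infty$ they are the \dfn{cross} and the \dfn{quantum cross}, whose spectral constant is written $K(\infty).$

An analytic function on $\mathbb{H}_r$ has the form
$$f(z,w)=a_0+\sum_{n\geq1}a_nz^n+\sum_{n\geq1}a_{-n}w^n=a_0+zg(z)+h(w)w,$$
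with $g$ and $h$ analytic on $\mathbb{D}.$
(This is the Laurent series when $r$ is finite, and the Taylor series on each of the two disks when $r=\infty.$) Accordingly,
$$f(Z,W)=a_0+Zg(Z)+h(W)W.$$
The $a_n$ may be operators on a second Hilbert space. In that case $a_nZ^n$ means $a_n\otimes Z^n,$ so the coefficients still commute with all operators on the space where $Z$ and $W$ act.

We use \dfn{von Neumann's inequality} in its standard form \cite{paulsen}: if $\varphi$ is a bounded analytic function on $\mathbb{D},$ scalar or operator-valued, and $\|C\|<1,$ then $\|\varphi(C)\|\leq\|\varphi\|_{\mathbb{D}}.$

\section{Projections on quantum hyperbolae}

Since $WZ$ is small, the space splits into a part that $W$ nearly kills and a part that $Z$ nearly misses.

\begin{theorem}\label{split}
If $(Z,W)\in Q\mathbb{H}_r,$ then there are orthogonal projections $P,Q$ with $P+Q=1$ and
$$\|WP\|\leq 1/r,\qquad \|QZ\|\leq 1/r.$$
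\end{theorem}
\begin{proof}
Let $P$ be the spectral projection of $W^*W$ for $[0,1/r^2],$ so that $\|WP\|\leq 1/r.$
If $r$ is finite, then $Q\leq r^2W^*W,$ and so
$$\|QZx\|\leq r\|WZx\|=\|x\|/r.$$
If $r=\infty,$ then $P$ projects onto $\ker W,$ which contains the range of $Z.$
\end{proof}

\section{The estimate}

\begin{theorem}\label{estimate}
Let $1<r\leq\infty,$ let $(Z,W)\in Q\mathbb{H}_r,$ and let $f$ be a bounded analytic function on $\mathbb{H}_r,$ scalar or operator-valued. Then
$$\|f(Z,W)\|\leq\left(2+\frac{6}{r^2-1}\right)\|f\|_{\mathbb{H}_r}.$$
In particular, \eqref{main} holds and $K(\infty)\leq 2.$
\end{theorem}
\begin{proof}
Assume $\|f\|_{\mathbb{H}_r}=1,$ and put
$$F(z)=a_0+zg(z),\qquad G(w)=a_0+h(w)w,\qquad \varepsilon=\frac{1}{r^2-1}.$$
Cauchy's estimate gives $\|a_n\|\leq1$ for all $n.$ Hence, on $\mathbb{H}_r,$
$$\|F(z)\|=\|f(z,w)-h(w)w\|\leq 1+\frac{|w|}{1-|w|},$$
and the right side tends to $1+\varepsilon$ as $|z|\to1.$ By the maximum principle and symmetry,
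\begin{equation}\label{disk}
\|F\|_{\mathbb{D}},\|G\|_{\mathbb{D}}\leq1+\varepsilon,\qquad \|g\|_{\mathbb{D}},\|h\|_{\mathbb{D}}\leq 2+\varepsilon.
\end{equation}

Take $P,Q$ from Theorem \ref{split}. Since $P+Q=1,$
\begin{equation}\label{identity}
f(Z,W)=\underbrace{PF(Z)+QZg(Z)}_{A}+\underbrace{G(W)Q+h(W)WP}_{B}.
\end{equation}
The two terms of $A$ have orthogonal ranges, and so do the two terms of $B^*.$
The Pythagorean theorem and von Neumann's inequality therefore give
$$\|A\|^2,\ \|B\|^2\leq(1+\varepsilon)^2+\frac{(2+\varepsilon)^2}{r^2}.$$
As $1/r^2\leq\min(\varepsilon,1),$ the right side is at most $1+6\varepsilon+6\varepsilon^2\leq(1+3\varepsilon)^2.$
Thus $\|f(Z,W)\|\leq 2+6\varepsilon.$
\end{proof}

\subsection{Remarks on sharpness}
On the cross, \eqref{identity} reads
$$f(Z,W)=Pf(Z,0)+f(0,W)Q,$$
which displays the constant $2$ directly.

A familiar example (compare \cite{bbc,pascoe}) supplies the matching lower bound. For $0\leq t<1-1/r^2,$ the pair
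$$Z=\begin{pmatrix}1/r&t\\0&1/r\end{pmatrix},\qquad W=\begin{pmatrix}1/r&-t\\0&1/r\end{pmatrix}$$
lies in $Q\mathbb{H}_r$ and has $\|Z-W\|=2t,$ whereas $|z-w|\leq 1+1/r^2$ on $\mathbb{H}_r.$
So $K(r)\geq 2(1-1/r^2)/(1+1/r^2),$ and Theorem \ref{estimate} yields
$$K(\infty)=2=\lim_{r\to\infty}K(r).$$

\subsection{Remarks on the explicit constant}
The proof of \eqref{main} in \cite{pascoe} produces the bound $2+4r^2/(r^4-1).$
Two small adjustments to the argument above give, for every finite $r>1,$
\begin{equation}\label{better}
K(r)\leq 2+\frac{4}{\sqrt{r^4-1}}<2+\frac{4r^2}{r^4-1},
\end{equation}
again with the same bound for operator-valued functions.

First, as in \cite{shields}, use Parseval's identity in place of Cauchy's estimate.
It gives $\sum_{n\geq1}\|a_{-n}e\|^2\leq1$ for each unit vector $e$ in the coefficient space, so
$\|h(w)w\|\leq|w|/\sqrt{1-|w|^2}$ by Cauchy--Schwarz.
Hence \eqref{disk} holds with $\varepsilon=1/\sqrt{r^4-1},$ which is still at least $1/r^2.$

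Second, \eqref{identity} holds for any $P,Q$ with sum $1,$ so we may take the commuting positive operators
$$Q=(1+r^2ZZ^*)^{-1},\qquad P=r^2ZZ^*Q.$$
Because $W^*W=r^{-4}(ZZ^*)^{-1},$ they satisfy
$$QZZ^*Q=PW^*WP=PQ/r^2.$$
For a unit vector $x,$ put $s=\langle PQx,x\rangle^{1/2}.$ Then $\|Px\|^2+2s^2+\|Qx\|^2=1$ and
\begin{align*}
\|A^*x\|&\leq(1+\varepsilon)\|Px\|+(2+\varepsilon)s/r,\\
\|Bx\|&\leq(1+\varepsilon)\|Qx\|+(2+\varepsilon)s/r.
\end{align*}
By Cauchy--Schwarz,
$$\|A\|^2,\ \|B\|^2\leq(1+\varepsilon)^2+\frac{(2+\varepsilon)^2}{2r^2}\leq 1+4\varepsilon+\tfrac72\varepsilon^2\leq(1+2\varepsilon)^2,$$
which proves \eqref{better}.

\end{document}
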